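\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\opt}{\mathsf{opt}}

\title{A tight $9/2$-approximation by the primal-dual method\\ for edge-covering $\ga$-pliable set families}
\author{Claude}
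\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nutov showed that covering a $\ga$-pliable set family by a min-cost edge set admits approximation ratio $7$.
For the subclass of strongly pliable families, which includes the family of cuts of size $<k$ of a graph
({\sc Small Cuts Cover}), Nutov and Koren recently obtained ratio $(3+\sqrt{37})/2\approx 4.541$
by a primal-dual algorithm that raises the dual variables at different rates.
We improve both results.
We obtain ratio $9/2$ for every $\ga$-pliable family, provided that one can test whether a minimal uncovered set
is crossed by another uncovered set; for {\sc Small Cuts Cover} this test is a min-cut computation.
Without the test we obtain ratio $77/17<4.530$.
The ratio $9/2$ is the best possible for primal-dual algorithms with reverse delete whose rates are determined by the
family of uncovered sets, even for {\sc Small Cuts Cover}.
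We also show that the ratio $2$ known for uncrossable families cannot be reached with respect to the standard LP:
its integrality gap is at least $140/69>2$ for {\sc Small Cuts Cover}, and it is unbounded for general pliable families.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $V$ be a set of $n$ nodes. An edge {\bf covers} a set $S\subs V$ if exactly one of its ends is in $S$,
and $d_J(S)$ denotes the number of edges of $J$ that cover $S$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\underline{\sc Set Family Edge Cover}\\
{\em Input:} A graph $G=(V,E)$, edge costs $c_e\ge 0$, and a family $\FF$ of subsets of $V$.\\
{\em Output:} A cheapest $J\subs E$ that covers $\FF$, that is, has $d_J(S)\ge 1$ for every $S\in\FF$.
\end{minipage}}
\end{center}

The inclusion-minimal members of $\FF$ are its {\bf cores}.
The {\bf residual family} $\FF^J$ consists of the members of $\FF$ that no edge of $J$ covers.
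As in earlier work, $\FF$ may be given implicitly, and we assume that the cores of $\FF^J$ can be found in polynomial time
for every edge set $J$ on $V$.

Williamson, Goemans, Mihail, and Vazirani \cite{WGMV} (WGMV) gave a primal-dual $2$-approximation algorithm for
uncrossable families, in which any two members $A,B$ have $A\cap B,A\cup B\in\FF$ or $A\sem B,B\sem A\in\FF$.
Bansal, Cheriyan, Grout, and Ibrahimpur \cite{BCGI} proved that the same algorithm has ratio $16$ on a much wider class.

\begin{definition}
Sets $A,B\subs V$ {\bf cross} if none of $A\cap B$, $A\sem B$, $B\sem A$, $V\sem(A\cup B)$ is empty.
A family $\FF$ with $\empt,V\notin\FF$ is {\bf pliable} if it contains at least two of $A\cap B$, $A\cup B$, $A\sem B$, $B\sem A$
whenever it contains $A$ and $B$.
It is {\bf $\ga$-pliable} if, in addition, every residual family $\FF'$ of $\FF$ has {\bf Property $(\ga)$}:
if a core $C$ of $\FF'$ crosses two members $S_1\subset S_2$ of $\FF'$, then $S_2\sem(S_1\cup C)$ is empty or is in $\FF'$.
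\end{definition}

The main example is {\sc Small Cuts Cover}, where $\FF=\{\empt\ne S\subset V: d_H(S)<k\}$
for a capacitated graph $H$ \cite{BCGI}.
After improvements in \cite{N-prel,B}, Nutov \cite{N} brought the ratio for $\ga$-pliable families down to $7$,
and to $6$ for {\bf sparse} ones, where no member of a residual family crosses two of its cores.
Later work concerns {\bf strongly pliable} families. These are the pliable families that contain one of $A\cap B,A\cup B$
and one of $A\sem B,B\sem A$ for all crossing members $A,B$; they are $\ga$-pliable and include the small cuts families.
For them, Simmons, Bansal, and Cheriyan \cite{SBC} proved that the WGMV algorithm has ratio $5$, which is tight \cite{N-tight}.
Nutov and Koren \cite{NK} then obtained ratio $(3+\sqrt{37})/2\approx 4.541$ by a {\bf multi-rate} version of the algorithm,
in which different cores raise their dual variables at different rates.

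Our first result improves the ratio of \cite{NK}, and does so for the entire class treated in \cite{N}.
All our ratios hold with respect to the standard LP-relaxation.

\begin{theorem}\label{t:1}
{\sc Set Family Edge Cover} with a $\ga$-pliable family admits approximation ratio $77/17<4.530$.
On these families the WGMV algorithm has ratio $5$.
\end{theorem}

The examples in \cite{N} for the tightness of the ratios $7$ and $6$ specify a laminar family and a set of cores,
rather than a whole family $\FF$. By Theorem~\ref{t:1}, they cannot be completed to $\ga$-pliable families.
Indeed, we show that Property $(\ga)$ implies sparseness, and also the stronger Property $(\ga^*)$ of \cite{SBC}.

Call a core of a family {\bf free} if no member of the family crosses it.
In {\sc Small Cuts Cover}, give the edges of $J$ capacity $k$. A core of $\FF^J$ is then free exactly when
every two of its nodes are $k$-edge-connected in $H\cup J$, which can be tested in polynomial time.
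With such a test we reach the exact limit of the multi-rate method.

\begin{theorem}\label{t:2}
{\sc Set Family Edge Cover} with a $\ga$-pliable family $\FF$ admits approximation ratio $9/2$,
if one can decide in polynomial time whether a core of $\FF^J$ is free.
In particular, {\sc Small Cuts Cover} admits approximation ratio $9/2$.
No multi-rate algorithm whose rates are a function of the residual family has a smaller ratio,
even for {\sc Small Cuts Cover}.
\end{theorem}

One might hope that a different use of the LP gives ratio $2$, as for uncrossable families,
or that it gives a constant ratio without Property $(\ga)$. Neither is possible.

\begin{theorem}\label{t:3}
The integrality gap of the standard LP-relaxation is at least $140/69>2$ for {\sc Small Cuts Cover},
and it is $\Omega(\sqrt{\log n})$ for pliable families.
\end{theorem}

We do not determine the integrality gap for $\ga$-pliable families; it lies between $140/69$ and $9/2$.

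Our algorithms build on \cite{NK}. The multi-rate framework, the hitting forest on the cores, and the choice of the
``red'' cores that are slowed down all come from that paper; we extend them to $\ga$-pliable families.
Two ingredients are new. The first is an inequality for arbitrary rates (Lemma~\ref{l:key}),
which allows a smaller rate on the red cores. The second is to {\em speed up} the free cores,
together with a proof that there are enough free cores to pay for all the remaining loss (Lemma~\ref{l:free}).

Section~\ref{s:prd} describes the algorithm and the structure of $\ga$-pliable families.
Sections \ref{s:1}, \ref{s:2}, and \ref{s:3} prove Theorems \ref{t:1}, \ref{t:2}, and \ref{t:3}.

\section{The multi-rate algorithm and $\ga$-pliable families}\label{s:prd}

The standard LP-relaxation and its dual are
\[
\min\Big\{\sum_{e\in E}c_ex_e:\ \sum_{e\text{ covers }S}x_e\ge 1\ \ \forall S\in\FF,\ x\ge 0\Big\},
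\]
\[
\max\Big\{\sum_{S\in\FF}y_S:\ \sum_{S:\ e\text{ covers }S}y_S\le c_e\ \ \forall e\in E,\ y\ge 0\Big\}.
\]
An edge is {\bf tight} if its dual constraint is an equality. The multi-rate algorithm starts from $J=\empt$ and $y=0$.

{\bf Phase 1} repeats the following step while $\FF^J\ne\empt$.
Give each core $C$ of $\FF^J$ a rate $r_C>0$. Increase each $y_C$ by $\eps r_C$, where $\eps\ge 0$ is the least value for which
an edge that covers one of these cores is tight, and add one such edge to $J$.

{\bf Phase 2} scans $J$ from the last edge added to the first, and discards each edge whose removal leaves a cover of $\FF$.

The WGMV algorithm is the case in which all rates are $1$. The next lemma is standard; see \cite{WGMV,NK}.

\begin{lemma}\label{l:red}
Suppose that in each iteration every inclusion-minimal cover $I$ of $\FF^J$ satisfies
\begin{equation}\label{e:goal}
\sum_{C}r_C\,d_I(C)\le\rho\sum_{C}r_C ,
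\end{equation}
where $C$ ranges over the cores of $\FF^J$. Then the output costs at most $\rho$ times the LP value.
\end{lemma}
\begin{proof}
The edges of the output $J^*$ are tight, so its cost is $\sum_S y_Sd_{J^*}(S)$.
Consider an iteration that starts with $J$. The edges of $I=J^*\sem J$ were examined in Phase 2 while all of $J$ was present,
so $I$ is an inclusion-minimal cover of $\FF^J$. The iteration adds $\eps\sum_C r_Cd_I(C)$ to the above sum and
$\eps\sum_C r_C$ to the dual value. Now apply weak duality.
\end{proof}

Residual families of a $\ga$-pliable family are $\ga$-pliable \cite{N}.
Hence, in proving (\ref{e:goal}), we write $\FF$ for the current residual family, which is non-empty, and $\CC$ for its set of cores.
Every member of $\FF$ contains a core; we will often use this to see that a set is not in $\FF$.

Say that a set {\bf splits} a core if it contains some but not all of its nodes.
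If $S\in\FF$ splits $C\in\CC$, then $S\cap C,C\sem S\notin\FF$ by the minimality of $C$, so pliability gives
\begin{equation}\label{e:CS}
S\sem C\in\FF\quad\text{and}\quad S\cup C\in\FF .
\end{equation}
Thus a member of $\FF$ splits a core if and only if it crosses it, and the cores are pairwise disjoint \cite{BCGI,N}.

The two properties below were introduced in \cite{B} and \cite{SBC}, respectively,
and were proved in \cite{SBC} for strongly pliable families. They already follow from Property $(\ga)$.

\begin{lemma}\label{l:sparse}
\begin{enumerate}
\item[(i)] No member of $\FF$ crosses two cores.
\item[(ii)] {\em (Property $(\ga^*)$)} Suppose that $S,S_1,\dots,S_m\in\FF$ all cross a core $C$,
and that $S_1,\dots,S_m$ are pairwise disjoint subsets of $S$. Then $S\sem(C\cup S_1\cup\dots\cup S_m)$ is empty or is in $\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $S$ crosses distinct cores $C,C'$. By (\ref{e:CS}), $S'=S\sem C'$ is in $\FF$, and it also crosses $C$.
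The set $S\sem(S'\cup C)=S\cap C'$ is non-empty, so it is in $\FF$ by Property $(\ga)$. This contradicts the minimality of $C'$.

(ii) Let $D_j=S\sem(C\cup S_1\cup\dots\cup S_j)$ and assume that $D_m\ne\empt$. By (\ref{e:CS}), $D_0\in\FF$.
Suppose that $D_{j-1}\in\FF$. Since $S_j\sem D_{j-1}=S_j\cap C\notin\FF$, pliability shows that $\FF$ contains
$D_{j-1}\sem S_j=D_j$ or $A=D_{j-1}\cup S_j$.
In the latter case $C$ crosses both $S_j$ and $A\supset S_j$, so $A\sem(S_j\cup C)=D_j$ is in $\FF$ by Property $(\ga)$.
The claim follows by induction.
\end{proof}

It is convenient to be able to take complements. Add a new node $\omega$, let $V^+=V\cup\{\omega\}$, and put
\[
\Sym=\FF\cup\{V^+\sem S:S\in\FF\}.
\]
The members of $\Sym$ that avoid $\omega$ are those of $\FF$.
Each member of $\Sym$ contains a core or $\omega$, and splits at most one core.

\begin{lemma}\label{l:un}
Let $A,B\in\Sym$ split distinct cores $Z,Z'$, respectively, with $A\cap Z'=B\cap Z=\empt$.
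Then $A\sem B\in\Sym$ or $B\sem A\in\Sym$.
\end{lemma}
\begin{proof}
Complementing $A$ or $B$ permutes the four sets $A\cap B$, $A\sem B$, $B\sem A$, $V^+\sem(A\cup B)$.
So at least two of them are in $\Sym$, by pliability. The last one is not in $\Sym$, since it splits both $Z$ and $Z'$.
\end{proof}

A {\bf halo set} of a core $K$ is a member of $\FF$ that contains $K$ and no other core.
Following \cite{NK}, a core $C$ {\bf hits} $K$ if it crosses a halo set of $K$.
By Lemma~\ref{l:sparse}(i), such a halo set meets no core except $K$ and $C$.
The next lemma was proved in \cite{NK} for strongly pliable families.

\begin{lemma}\label{l:forest}
Each core $K$ is hit by at most one core, which we denote by $p(K)$.
The map $p$ is the parent map of a rooted forest $\HH$ on $\CC$, and $\HH$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
If two halo sets of $K$ cross distinct cores, then one of their differences is in $\FF$, by Lemma~\ref{l:un}.
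But neither difference contains a core. So $p$ is well defined.

Suppose that $C_1,\dots,C_q$ is a cycle, with $p(C_i)=C_{i+1}$ and indices modulo $q\ge 2$.
Let $S_i$ be a halo set of $C_i$ that crosses $C_{i+1}$, and let $A_j=S_1\cup\dots\cup S_j$.
For $2\le j\le q$ the set $A_{j-1}$ splits $C_j$, so neither $A_{j-1}\cap S_j$ nor $S_j\sem A_{j-1}$ contains a core.
By induction and pliability, $A_j$ and $A_{j-1}\sem S_j$ are in $\FF$.
Hence some $B\in\FF$ with $B\subs A_{q-1}$ splits $C_1$ and is disjoint from $C_q$; for example, $B=A_{q-1}\sem S_q$.
Take an inclusion-minimal such $B$. It contains a core, which must be $C_j$ for some $2\le j\le q-1$; choose the largest such $j$.
Then $B\cap C_{j+1}=\empt$ and $S_j\cap C_1=\empt$. As $S_j\sem B$ contains no core, Lemma~\ref{l:un} gives $B\sem S_j\in\FF$.
This contradicts the choice of $B$.

Finally, let $S$ be a halo set of $K$ that crosses $C$, and let $u\in K$ and $v\in S\cap C$.
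Then $S$ contains a core of $\FF^{\{uv\}}$. This set contains $K$, hence also $v$, so it is a halo set of $K$ that crosses $C$.
Therefore $\HH$ can be found by inspecting the cores of $\FF^{\{uv\}}$ for all $u,v\in V$.
\end{proof}

Now fix an inclusion-minimal cover $I$ of $\FF$. We use the following result.

\begin{lemma}[\cite{BCGI}]\label{l:wit}
If $I$ is an inclusion-minimal cover of a pliable family $\FF$, then there are a laminar family $\LL\subs\FF$ and a bijection
$S\mapsto e_S$ from $\LL$ to $I$ such that $e_S$ is the only edge of $I$ that covers $S$.
\end{lemma}

Let $\TT$ be the tree on $\LL\cup\{V\}$, rooted at $V$, that is given by inclusion.
Let $S$ be a node of $\TT$. We write $h(S)$ for its number of children.
The {\bf part} $V_S$ consists of the elements of $S$ that lie in no child of $S$.
For $S\ne V$, the edge $e_S$ joins $V_S$ to the part of the parent of $S$.
We say that $S$ {\bf owns} a core if it is the smallest node of $\TT$ that contains this core.
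A node is {\bf black} if it owns a core and {\bf white} otherwise; every leaf is black.
A node is {\bf crossed} if it crosses a core. We will use the following immediate fact.
\begin{equation}\label{e:local}
\text{A core that meets $V_S$ or crosses a child of $S$ is owned by $S$ or crosses $S$.}
\end{equation}
For a core $C$, the tree edges from the sets that cross $C$ to their parents form a (possibly empty) subtree $\TT_C$,
whose top node is the owner of $C$. Let $\deg_C(S)$ be the degree of $S$ in $\TT_C$, and write $x^+=\max\{x,0\}$.

\section{A $77/17$-approximation (Theorem~\ref{t:1})}\label{s:1}

Both of our algorithms are analyzed with the following lemma. In this section we need only the case $\UU=\empt$.

\begin{lemma}\label{l:key}
Let $\UU$ be a set of free cores. Let $r_C=2$ for $C\in\UU$, and let $0<r_C\le 1$ for all other cores.
Put $\beta(S)=\sum_{C\in\CC}(\deg_C(S)-2)^+$, and let $\beta$ be the sum of $\beta(S)$ over the nodes $S$ of $\TT$ that own a member of $\UU$.
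Then there is a set $\PP$ of non-root nodes of $\HH$, no two of them adjacent in $\HH$, such that
\begin{equation}\label{e:key}
\sum_{C\in\CC}r_C\,d_I(C)\ \le\ \sum_{C\in\CC\sem\UU}(r_C+3)+\sum_{K\in\PP}\big(3r_{p(K)}-2\big)+6|\UU|+\beta .
\end{equation}
\end{lemma}

We first deduce Theorem~\ref{t:1}. If all rates are $1$, then the right-hand side of (\ref{e:key}) is $4|\CC|+|\PP|\le 5|\CC|$.
This gives ratio $5$ for the WGMV algorithm.

To do better, partition $\HH$ as in \cite{NK}. Working from the leaves upward, call a core a {\bf center} if
at least one of its children is a satellite, and a {\bf satellite} otherwise.
A {\bf star} consists of a center and those of its children that are satellites, or of a single satellite that is a root.
The stars partition $\CC$. A center is {\bf red} if its star has at least two satellites. For a star $X$ let
\[
g(X)=\sum_{K\in\PP\cap X}\big(3r_{p(K)}-2\big).
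\]
A one-node star has $g(X)=0$. If the center of $X$ is in $\PP$, then none of its satellites is, so $g(X)\le 1$.
Otherwise $g(X)\le m(3r-2)$, where $m$ is the number of satellites and $r\ge 2/3$ is the rate of the center.

Give the red cores rate $5/6$ and all other cores rate $1$, and let $\rho=77/17$.
The surplus $\rho r_C-(r_C+3)$ equals $-1/17$ for a red core and $9/17$ for any other core.
A star with a center and one satellite has $g(X)\le 1$ and total surplus $18/17$.
A star with $m\ge 2$ satellites has $g(X)\le m/2$ and total surplus $(9m-1)/17\ge m/2$.
Summing over the stars, we see that (\ref{e:key}) implies (\ref{e:goal}). This proves Theorem~\ref{t:1}.

\medskip
The rest of this section is the proof of Lemma~\ref{l:key}.

\paragraph{Charges.}
Suppose that $e_S$ covers a core $C$. We {\bf charge} $r_C$ to $S$ or to its parent, as follows.
If $S$ crosses $C$, we charge the node whose part contains the end of $e_S$ {\em outside} $C$.
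Otherwise we charge the node whose part contains the end of $e_S$ {\em inside} $C$.
The charges add up to the left-hand side of (\ref{e:key}).

Next we add {\bf surcharges}. If $S'\in\LL$ crosses a core $C$, then $e_{S'}$ places a surcharge of $1-r_C$ on the parent $S$ of $S'$,
with one exception: if $S$ also crosses $C$, then one of the children of $S$ that cross $C$ is exempt.
Such a core $C$ is not free, so $1-r_C\ge 0$. Let $m_C$ be the number of inclusion-minimal members of $\LL$ that cross $C$.
These are the leaves of $\TT_C$ other than its top node, so $C$ causes exactly $m_C$ surcharges.

Let $w(S)$ be the total of the charges and surcharges on $S$.
They come from the {\bf edges at $S$}, namely the edges $e_{S'}$ where $S'$ is $S$ or a child of $S$.
If $v$ is the end of $e_{S'}$ in $V_S$, then the contribution of $e_{S'}$ to $w(S)$ has at most two terms:
\begin{itemize}
\item at most $r_C+(1-r_C)=1$ for the core $C$ that crosses $S'$, if there is one;
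\item at most $r_K$ for the core $K$ that contains $v$, if there is one and it does not cross $S'$.
\end{itemize}
By (\ref{e:local}), each of these cores is owned by $S$ or crosses $S$.

The {\bf budget} $b(S)$ of $S$ consists of $r_C+3$ for each core $C\notin\UU$ that it owns, $6$ for each member of $\UU$ that it owns,
and $\beta(S)$ if it owns a member of $\UU$. The {\bf excess} of $S$ is
\[
\ex(S)=w(S)-b(S)-2\big(h(S)-1\big).
\]
Since $\sum_S(h(S)-1)=-1$, we have
\begin{equation}\label{e:sum}
\sum_{C\in\CC}r_Cd_I(C)+\sum_{C\in\CC}m_C(1-r_C)=\sum_S w(S)\le\sum_S b(S)+\sum_S\ex(S).
\end{equation}

\paragraph{The excess of a node.}
We consider four cases, writing $h=h(S)$.

\smallskip\noindent{\em Case 1: $S$ owns a member of $\UU$.}
Let $t$ be the number of cores $C$ with $\deg_C(S)>0$. Then
\[
w(S)\le 2(h+1)+\sum_C\deg_C(S)\le 2(h+1)+\beta(S)+2t .
\]
At most one of these $t$ cores crosses $S$. The others are owned by $S$ and are not free, so each of them adds at least $3$ to $b(S)$.
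Hence $\ex(S)\le 0$, and $\ex(S)\le -2$ if $S$ is not crossed.

In the remaining cases, no member of $\UU$ contributes to $w(S)$.

\smallskip\noindent{\em Case 2: $S$ is black and owns no member of $\UU$.}
Let $r$ be the largest rate of a core owned by $S$. The edge of each child contributes at most $2$, and $e_S$ contributes at most $1+r$.
So $\ex(S)\le 2h+1+r-(r+3)-2(h-1)=0$.
If $S$ owns two or more cores, then this improves to $\ex(S)\le -3$.
If $S$ owns exactly one core and is not crossed, then only this core contributes. In this case $w(S)\le h+r$ and $\ex(S)\le -h-1$.

\smallskip\noindent{\em Case 3: $S$ is white and not crossed.}
Here $w(S)=0$ and $h\ge 1$, so $\ex(S)=2-2h\le 0$.

\smallskip\noindent{\em Case 4: $S$ is white and crosses a core $C$.}
Only $C$ contributes, so $w(S)\le h+1$ and $\ex(S)\le 3-h$. Thus $\ex(S)\le 0$ if $h\ge 3$.

Suppose that every child of $S$ crosses $C$. By Lemma~\ref{l:sparse}(ii), $V_S\sem C$ is empty or is in $\FF$.
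It is not in $\FF$, since $S$ would then own a core. Hence $V_S\subs C$, and $S$ receives no charges.
It receives $h-1$ surcharges, so again $\ex(S)\le 0$.

In the remaining situation $h\le 2$ and some child of $S$ does not cross $C$; by (\ref{e:local}), this child is not crossed.
We then call $S$ {\bf overloaded}. An overloaded node has $\ex(S)\le 1$ if $h=2$.
If $h=1$, then it receives no surcharge, so $\ex(S)\le 2r_C$.

\paragraph{Paying for the overloaded nodes.}
Only overloaded nodes can have positive excess. Let $S$ be overloaded and let $C$ be the core that crosses it.
Start at a child of $S$ that is not crossed, and move down as long as the current node is white and has exactly one child.
By (\ref{e:local}), none of the nodes visited is crossed. Let $S^*$ be the last of them.
As $S$ is the lowest crossed ancestor of $S^*$, distinct overloaded nodes give distinct nodes $S^*$.

By Cases 1--3, $\ex(S^*)\le -2$ unless $S^*$ is a leaf that owns a single core $K$ and $K\notin\UU$; in that event $\ex(S^*)\le -1$.
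So $\ex(S)+\ex(S^*)\le 0$, except when $h(S)=1$ and $S^*$ is such a leaf.
In this exceptional case we put $K$ in $\PP$. Then $S$ is a halo set of $K$, so $C=p(K)$, and
$\ex(S)+\ex(S^*)\le 2r_{p(K)}-1$.
Moreover, $S$ is an inclusion-minimal member of $\LL$ that crosses $p(K)$, and distinct cores $K\in\PP$ have distinct sets $S$. Therefore
\[
\sum_S\ex(S)\le\sum_{K\in\PP}\big(2r_{p(K)}-1\big)
\qquad\text{and}\qquad
\sum_{C\in\CC}m_C(1-r_C)\ge\sum_{K\in\PP}\big(1-r_{p(K)}\big).
\]
Substituting these bounds in (\ref{e:sum}) gives (\ref{e:key}).
Finally, each $K\in\PP$ lies in a leaf of $\TT$, so it is crossed by no member of $\LL$, whereas $p(K)$ is crossed by one.
Hence $p(K)\notin\PP$. This completes the proof of Lemma~\ref{l:key}.

\section{A tight $9/2$-approximation (Theorem~\ref{t:2})}\label{s:2}

Let $\UU$ now be the set of all free cores. A free core hits no core, so it is a satellite. We use the rates
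\[
r_C=\begin{cases}2&\text{if $C$ is free,}\\ 4/5&\text{if $C$ is red,}\\ 1&\text{otherwise.}\end{cases}
\]
Let $\tau$ be the number of cores that have at least three neighbors in $\HH$, counting both the children and the parent.
The next lemma says that branching, either in the subtrees $\TT_C$ or in $\HH$, forces the existence of free cores.

\begin{lemma}\label{l:free}
$\beta\le|\UU|$ and $\tau\le 2|\UU|$.
\end{lemma}

Let us see that this gives (\ref{e:goal}) with $\rho=9/2$.
The surplus $\rho r_C-(r_C+3)$ is $-1/5$ for a red core and $1/2$ for a core of rate $1$.
A free core has surplus $2\rho-6=3$; we count $1/2$ of it towards its star and set $5/2$ aside.
A star with a center and one satellite has $g(X)\le 1$ and surplus $1$.
A star with $m\ge 2$ satellites has surplus $m/2-1/5$.
If its center is not in $\PP$, then $g(X)\le 2m/5\le m/2-1/5$.
If its center is in $\PP$, then $g(X)\le 1$, and this exceeds the surplus only when $m=2$, by at most $1/5$.
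In that case the center has a parent and two children in $\HH$, so it is counted by $\tau$.
Lemmas \ref{l:key} and \ref{l:free} now give
\[
\sum_{C\in\CC}r_Cd_I(C)\ \le\ \frac92\sum_{C\in\CC}r_C-\frac52|\UU|+\beta+\frac{\tau}{5}\ \le\ \frac92\sum_{C\in\CC}r_C .
\]

\subsection{Proof of Lemma~\ref{l:free}}

In this subsection, complements and crossings are taken in $V^+$. Fix a partition of $\CC$ into {\bf groups}.
A set $A\in\Sym$ is {\bf aligned} if it splits some core $Z$ and, for every group $G$,
it either contains all the cores in $G\sem\{Z\}$ or is disjoint from all of them.
The complement of an aligned set is aligned. A core is {\bf splittable} if some aligned set splits it.
A {\bf system} is a family of pairwise non-crossing aligned sets that is closed under complementation.
It is {\bf complete} if each splittable core is split by one of its members.
For a system $\KK$ and a set $G$ of cores, let $\nu_\KK(G)$ be the largest number of pairwise disjoint members of $\KK$
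each of which splits a core in $G$.

The proof of the next lemma adapts the uncrossing argument behind the splinter lemma of Elbracht, Kneip, and Teegen \cite{EKT}.

\begin{lemma}\label{l:ext}
For every system $\KK$ there is a complete system $\KK'$ with $\nu_{\KK'}(\{C\})\ge\nu_\KK(\{C\})$ for all $C\in\CC$.
\end{lemma}
\begin{proof}
First note that if the sets $A,B$ in Lemma~\ref{l:un} are aligned and $A\sem B\in\Sym$, then $A\sem B$ is aligned and splits $Z$.
Indeed, if $Z'$ is in a group $G$, then $A$ is disjoint from all the cores in $G\sem\{Z\}$, and so is $A\sem B$.
If $Z'\notin G$, then $B$ contains all the cores in $G$ or is disjoint from all of them.

Let $Z$ be a splittable core that no member of $\KK$ splits. It suffices to find a system that splits $Z$ and decreases none of the values $\nu(\{C\})$.
The members of $\KK$ that are disjoint from $Z$ form a laminar family $\MM$, and $\KK$ consists of these sets and their complements.
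Among the aligned sets that split $Z$, choose a set $P$ that crosses the fewest members of $\MM$.
For $A\in\MM$, let $P_A$ be whichever of $P$ and $V^+\sem P$ is disjoint from the core that $A$ splits.

We claim that $A\sem P_A\in\Sym$ for every $A\in\MM$.
Both $P$ and its complement meet $Z$, so a member of $\MM$ that does not cross $P$ is contained in one of these two sets.
Thus $A\sem P_A=A$ if $A$ does not cross $P$.
Suppose that $A$ crosses $P$ and $A\sem P_A\notin\Sym$. By Lemma~\ref{l:un}, $P'=P_A\sem A$ is in $\Sym$; it is aligned, splits $Z$, and does not cross $A$.
Let $M\in\MM$ be a set that does not cross $P$. If $M\cap P_A=\empt$, then $M\cap P'=\empt$.
Otherwise $M\subs P_A$, so $M$ does not contain $A$. Then either $M\subs A$ and $M\cap P'=\empt$, or $M\cap A=\empt$ and $M\subs P'$.
So $P'$ crosses fewer members of $\MM$ than $P$ does. This contradiction proves the claim.

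The sets $A\sem P_A$ with $A\in\MM$ are aligned and form a laminar family, and each of them lies in $P$ or in its complement.
Together with $P$ and all complements, they form a system that splits $Z$.
Now fix a core $C$. All the sets $A\in\MM$ that split $C$ have the same set $P_A$, say $Q$.
In the new system, $A$ is replaced by $A\sem Q$ and $V^+\sem A$ is replaced by $(V^+\sem A)\cup Q$, and these sets still split $C$.
A family of pairwise disjoint members of $\KK$ has at most one member of the second kind, since such members contain $Z$.
Hence the replacements of pairwise disjoint sets that split $C$ are pairwise disjoint.
\end{proof}

\begin{lemma}\label{l:count}
Suppose that every group $G$ has at least $\min\{2,|G|\}$ cores that are free or splittable.
Then every complete system $\KK$ satisfies $\sum_G(\nu_\KK(G)-2)^+\le|\UU|$, where $G$ ranges over the groups.
\end{lemma}
\begin{proof}
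Assume that $\KK\ne\empt$, and represent $\KK$ by a tree $R$ in the usual way. That is, $V^+$ is partitioned among the nodes of $R$,
and the edges of $R$ correspond to the complementary pairs in $\KK$.
The parts at the leaves of $R$ are the inclusion-minimal members of $\KK$.

Let $A$ be such a member with $\omega\notin A$, and let $Z$ be the core that it splits. We show that $A$ contains a free core.
Since $A\in\FF$, it contains a core, and thus it contains all the cores other than $Z$ in some group that has such a core.
By the hypothesis, $A$ contains a core $C$ that is free or splittable.
If $C$ is splittable, then some $B\in\KK$ splits $C$, and by taking the complement we may assume that $B\cap Z=\empt$.
The sets $A\cap B$, $A\sem B$, and $V^+\sem(A\cup B)$ are non-empty, and $A,B$ do not cross.
So $B$ is a proper subset of $A$, a contradiction. Hence $C$ is free. It follows that $R$ has at most $|\UU|+1$ leaves.

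For a group $G$, let $R_G$ be the smallest subtree of $R$ that contains every node whose part meets a core in $G$.
By alignment, the edges of $R_G$ correspond exactly to the members of $\KK$ that split a core in $G$.
So the subtrees $R_G$ are edge-disjoint. Each such member of $\KK$ contains the (non-empty) part of a leaf of $R_G$,
so $R_G$ has at least $\nu_\KK(G)$ leaves. A tree with $\ell\ge 2$ leaves satisfies $\ell-2=\sum_v(\deg(v)-2)^+$. Therefore
\[
\sum_G(\nu_\KK(G)-2)^+\le\sum_G\sum_v(\deg_{R_G}(v)-2)^+\le\sum_v(\deg_R(v)-2)^+\le|\UU| .\qedhere
\]
\end{proof}

We now prove Lemma~\ref{l:free} by applying these two lemmas with two different partitions.

\paragraph{The bound on $\beta$.}
Let each core be a group by itself. Then every core is free or splittable.
The crossed members of $\LL$ and their complements form a system $\KK$.
If $\TT_C$ has $\ell\ge 3$ leaves, then its $\ell$ leaf edges give $\ell$ pairwise disjoint members of $\KK$ that split $C$.
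Thus $\sum_S(\deg_C(S)-2)^+\le(\nu_\KK(\{C\})-2)^+$ for every core $C$.
Lemmas \ref{l:ext} and \ref{l:count} give $\beta\le|\UU|$.

\paragraph{The bound on $\tau$.}
Let the groups be the trees of $\HH$. We claim that a core $Z$ with at most one neighbor in $\HH$ is free or splittable.
Suppose that some $A\in\Sym$ splits $Z$. Go through the pairs $K,p(K)$ that do not involve $Z$, from the roots downward.
Whenever $A$ separates $K$ from $p(K)$, complement $A$ if necessary so that $K\subs A$, and take a halo set $S$ of $K$ that crosses $p(K)$.
We have $S\cap Z=\empt$, and $S\sem A$ contains neither a core nor $\omega$. So $A\sem S\in\Sym$ by Lemma~\ref{l:un}, and we replace $A$ by $A\sem S$.
This moves $K$ to the side of $p(K)$ and affects no other core.
At the end, $A$ still splits $Z$, and each component of $\HH-Z$ lies on one side of $A$.
Removing $Z$ does not disconnect its tree, so $A$ is aligned. This proves the claim, and with it the hypothesis of Lemma~\ref{l:count}.

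By Lemma~\ref{l:ext} there is a complete system $\KK$. Let $G$ be a tree of $\HH$ with $\ell\ge 3$ nodes of degree $1$.
For each such node $Z$ that is not free, choose $A_Z\in\KK$ that splits $Z$ and is disjoint from the other cores in $G$.
For $Z\ne Z'$, the sets $A_Z\sem A_{Z'}$, $A_{Z'}\sem A_Z$, and $V^+\sem(A_Z\cup A_{Z'})$ are non-empty, so $A_Z\cap A_{Z'}=\empt$.
Hence $\ell\le\nu_\KK(G)+|G\cap\UU|$.
The tree $G$ has at most $\ell-2\le(\nu_\KK(G)-2)^++|G\cap\UU|$ nodes of degree at least $3$.
Summing over the trees and using Lemma~\ref{l:count}, we get $\tau\le 2|\UU|$.

This completes the proof of Lemma~\ref{l:free}, and of the upper bound in Theorem~\ref{t:2}.

\subsection{A tight example for every choice of rates}

We construct a small cuts family in which, for any rates, some inclusion-minimal cover
makes the ratio of the two sums in (\ref{e:goal}) at least $9/2-o(1)$. We then choose costs that force the algorithm to return this cover.

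\paragraph{The family.}
Let $q\ge 2$, $L=2q+2$, $N\ge 10L$, and $k=2^{N+2}$. The graph $H$ is the path
\[
a_0,\ \ v_{1,1},\dots,v_{1,2q},a_1,\ \ v_{2,1},\dots,v_{2,2q},a_2,\ \ \dots,\ \ v_{N,1},\dots,v_{N,2q},a_N,\ \ a_{N+1}.
\]
For $0\le i\le N$, the edge from $a_i$ to its successor is {\bf light} and has capacity $2^i$. The other edges are {\bf heavy}:
each edge $v_{i,j}v_{i,j+1}$ has capacity $k-2^{i-1}$, and $v_{i,2q}a_i$ has capacity $k-2^i$.
A cut is small if and only if it has no heavy edge, or it has exactly one heavy edge, say of capacity $k-2^t$,
and each of its light edges has capacity less than $2^t$.

The cores are $C_0=\{a_0\}$, $C_{N+1}=\{a_{N+1}\}$, and $C_i=\{v_{i,1},\dots,v_{i,2q}\}$ for $1\le i\le N$.
Indeed, these sets are small and pairwise disjoint, so it suffices to see that every small set $S$ contains one of them.
If $a_0,a_{N+1}\notin S$, consider a maximal subpath in $S$; it is also small.
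The edge preceding it is not heavy, since every light edge after a heavy edge of capacity $k-2^t$ has capacity at least $2^t$.
So the subpath starts at some $v_{i,1}$. It cannot end before $v_{i,2q}$, since its cut would then have capacity $k$.

\paragraph{The covers.}
Put $B_0=C_0$ and $B_i=C_i\cup\{a_i\}$ for $1\le i\le N$.
For $0\le s\le N-L$, the {\bf window} at $s$ consists of the indices $s+1,\dots,s+L$. Let $j=s+L$.
For $t=1,\dots,q$, put $i=s+2t-1$ and
\[
X_t=B_0\cup\dots\cup B_{i+1}\cup B_{j-1}\cup\{v_{j,1},\dots,v_{j,2t-1}\},
\]
and take the following sets and edges. The first three rows use the gadget of \cite{N-tight}.
\[
\begin{array}{l|l}
\text{set}&\text{edge}\\ \hline
C_i& v_{i,1}\,v_{i+1,1}\\
B_i\cup\{v_{i+1,1}\}& a_i\,v_{i+1,2}\\
B_i\cup\{v_{i+1,1},v_{i+1,2}\}& v_{i+1,2}\,v_{j,2t-1}\\
X_t& v_{i+1,3}\,v_{j,2t}\\
X_t\cup\{v_{j,2t}\}\quad(\text{only for }t<q)& v_{j,2t}\,v_{i+3,3}
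\end{array}
\]
Each of these sets has one heavy edge in its cut, and is small by the criterion above.
The edges of a window cover its cores $9q-2$ times in total: for each $t$, the five rows contribute $2,1,2,2,2$, and the last row is missing for $t=q$.

Fix $\sigma\in\{0,\dots,L-1\}$ and take all the windows with $s\equiv\sigma\pmod L$.
Their sets form a laminar family, and each listed edge covers its own set and no other listed set.
So these edges form a spanning tree on the parts of the laminar family.
Adding a spanning tree inside each part gives a connected graph on $V$, and thus a cover.
Let $I_\sigma$ be an inclusion-minimal cover contained in it. Every listed edge is in $I_\sigma$, being the only edge that covers its set.

Now let $r_0,\dots,r_{N+1}>0$ be any rates for $C_0,\dots,C_{N+1}$, with sum $R$ and maximum $r_{\max}$.
Suppose first that $r_{\max}\le 5R/(N+2)$.
As $\sigma$ varies, each index $i$ with $L\le i\le N-L+1$ occupies each of the $L$ positions of a window exactly once.
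Only $2L$ indices lie outside this range. By averaging, some $I=I_\sigma$ satisfies
\[
\sum_i r_i\,d_I(C_i)\ \ge\ \frac{9q-2}{2q+2}\Big(1-\frac{10L}{N+2}\Big)R .
\]
If $r_{\max}>5R/(N+2)$, let $I$ join a node of a core of maximum rate to one node of each of the other cores.
This is an inclusion-minimal cover, because both sides of every small cut contain a core, and
$\sum_i r_id_I(C_i)\ge(N+1)r_{\max}\ge 9R/2$.
Thus, for any $\eps>0$, if we take $q$ large and then $N$ large, then in both cases $\sum_i r_id_I(C_i)\ge(9/2-\eps)R$.

\paragraph{The costs.}
Let $r$ be the rates that the algorithm assigns to this family in its first iteration, and let $I$ be the cover just found.
The graph $G$ has two kinds of edges (parallel edges are allowed).
Each edge of $I$ costs the sum of the rates of the cores that it covers.
In addition, for every $i$ there is an edge of cost $r_i+\eta$ from $a_1$ to a node of $C_i$, where $\eta>0$ is tiny.
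These additional edges form a cover, so $\opt\le R+(N+2)\eta$.
After the first iteration, the tight edges are exactly those of $I$.
As $I$ is a cover, no dual variable grows again, so Phase 1 picks only edges of $I$.
By minimality the output is $I$, whose cost is at least $(9/2-\eps)R$. This completes the proof of Theorem~\ref{t:2}.

\section{Integrality gaps (Theorem~\ref{t:3})}\label{s:3}

\paragraph{Small cuts.}
Let $q\ge 1$, $p=4q+1$, and $k=3p+4$. The graph $H$ is a tree that consists of a center $o$ and three legs.
Each leg is a sequence of {\bf blocks} $D_0=\{o\},D_1,\dots,D_p,D_{p+1}$, where $D_{p+1}$ is a single leaf.
For $1\le i\le p$, the block $D_i$ is a path on six nodes, numbered $0,\dots,5$ away from $o$, whose edges have capacity $k-1$.
In a one-node block, all six numbers denote that node.
For $0\le i\le p$, an edge of capacity $1$, called a {\bf joint}, connects node $5$ of $D_i$ to node $0$ of $D_{i+1}$.
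There are fewer than $k$ joints. So the small cuts are those that consist of joints only, and those that consist of a single edge of a block.

The edges of $G$ are as follows. At the joint between $D_i$ and $D_{i+1}$ there are five edges of cost $1$;
the edge of {\bf type} $j\in\{1,\dots,5\}$ connects node $j$ of $D_i$ to node $j-1$ of $D_{i+1}$.
In addition, the three leaves are connected by a triangle of edges of cost $q$.

Let $x_e=1/10$ on the edges at the joints and $x_e=3/10$ on the triangle.
A cut with two or more joints has $x$-value at least $1/2+1/2$, and a cut with one joint has $x$-value $1/2+6/10$.
The cut between nodes $s$ and $s+1$ of a block is covered by the types $j\ge s+2$ at the preceding joint,
by the types $j\le s$ at the following joint, and by two triangle edges. Its $x$-value is $4/10+6/10=1$.
So $x$ is feasible, and its cost is $3(p+1)/2+9q/10=69q/10+3$.

Let $J$ be an integral cover. It must connect the blocks, so it has an edge at all but at most two of the $3(p+1)$ joints.
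One edge at each of these joints already costs at least $12q$.
Consider a leg whose leaf is not incident to a triangle edge of $J$. Then $J$ has an edge at every joint of this leg.
For each of its blocks $D_1,\dots,D_p$, the smallest type that $J$ uses at the following joint
is less than the largest type $j$ that it uses at the preceding joint; otherwise the cut between nodes $j-1$ and $j$ is uncovered.
Suppose that $J$ had exactly one edge at each of four consecutive joints between $D_1$ and $D_p$.
Their types would satisfy $5>j_1>j_2>j_3>j_4>1$, which is impossible.
Hence $J$ has at least $q$ further edges on this leg.
There are three such legs if $J$ has no triangle edge, and one such leg if it has one triangle edge.
In every case $J$ pays at least $2q$ for triangle edges and further edges together, so it costs at least $14q$.
As $q\to\infty$, the ratio $14q/(69q/10+3)$ tends to $140/69$.

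\paragraph{Pliable families.}
Fix $d\ge 1$. We define gadgets, each with two terminals. A gadget of level $d$ is a single edge of cost $1$.
A gadget of level $j<d$ consists of two {\bf routes} in parallel between its terminals,
where each route consists of $2^{j+1}$ gadgets of level $j+1$ in series.
Let $G$ be the gadget of level $0$, with terminals $s,t$. It has $n=2^{O(d^2)}$ nodes.

For a route $\pi$, number the terminals of its gadgets $0,1,2,\dots$ along $\pi$, and let $O_\pi$ be the set of those with odd numbers.
Let $Z_\pi$ consist of $O_\pi$ and all the non-terminal nodes of the gadgets of $\pi$.
For one additional index $\pi_0$, put $O_{\pi_0}=\{s\}$ and $Z_{\pi_0}=V\sem\{t\}$.
Let $\FF$ be the union of the families $\FF_\pi=\{S:O_\pi\subs S\subs Z_\pi\}$.

This family is pliable. To see this, let $A\in\FF_\pi$ and $B\in\FF_{\pi'}$. If $\pi=\pi'$, then $A\cap B,A\cup B\in\FF_\pi$.
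If $Z_\pi\cap Z_{\pi'}=\empt$, then $A\sem B=A$ and $B\sem A=B$.
Otherwise we may assume that $Z_{\pi'}\subs Z_\pi\sem O_\pi$, and then $A\sem B,A\cup B\in\FF_\pi$.

With $x_e=2^{-d}$ on every edge, a gadget of level $j$ carries a flow of value $2^{-j}$ between its terminals.
A set in $\FF_{\pi_0}$ separates $s$ from $t$, and for a route $\pi$, a set in $\FF_\pi$ separates the terminals of every gadget of $\pi$.
Hence $x$ is feasible.

Let $J$ be an integral cover. Call a gadget {\bf connected} if the edges of $J$ inside it connect its terminals.
The gadget $G$ is connected, since $J$ covers $\FF_{\pi_0}$.
Every route $\pi$ has a connected gadget, as otherwise the nodes reachable from $O_\pi$ in $J$ would form an uncovered member of $\FF_\pi$.
Moreover, a connected gadget of level $j<d$ has a route all of whose gadgets are connected.
Let $n_j$ be the number of gadgets of level $j$, and let $m_j$ be the number of connected ones. Then
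\[
n_{j+1}=2^{j+2}n_j\qquad\text{and}\qquad m_{j+1}\ge 2n_j+(2^{j+1}-1)m_j .
\]
So $\alpha_j=2^jm_j/n_j$ satisfies $\alpha_0=1$ and $\alpha_{j+1}\ge 1+(1-2^{-j-1})\alpha_j$, and by induction $\alpha_j\ge 1+j/2$.
The ratio between the costs of $J$ and $x$ is $\alpha_d\ge 1+d/2=\Omega(\sqrt{\log n})$.
This completes the proof of Theorem~\ref{t:3}.

\end{document}
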